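\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\Ar}{A_{\rm reg}}
\newcommand{\As}{A_{\rm sing}}
\newcommand{\ba}{{\bar\alpha}}
\newcommand{\bb}{{\bar\beta}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}
\title{Sharp radii for the reduction of matrices to miniversal deformations under *congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dmytryshyn, Futorny, and Sergeichuk [Linear Algebra Appl. 446 (2014) 388--420] proved that all matrices in some neighborhood of a *congruence canonical matrix $A$ can be brought to a miniversal normal form by an analytic *congruence. We determine how large this neighborhood is. The best radius of convergence of a reducing transformation is $\delta(1+O(\delta^{1/m}))$, where $\delta$ is given explicitly by the canonical blocks of $A$ and $m$ is the largest Jordan block size of the cosquare of its nonsingular part. The radius of the largest ball on which a real-analytic reduction exists is, up to a constant factor, the distance at which distinct eigenvalues of this cosquare can coalesce. All estimates are uniform over canonical matrices of given size and bounded norm.

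\medskip\noindent
\emph{Keywords:} Sesquilinear forms; Miniversal deformations; Radius of convergence; Wiener--Hopf factorization.
\emph{MSC:} 15A21, 15A63, 47A68.
\end{abstract}

\section{Introduction}

Canonical forms do not depend continuously on a matrix. Arnold \cite{arn} therefore replaced the Jordan form by a miniversal deformation, which serves a whole neighborhood of a given matrix at once. Dmytryshyn, Futorny, and Sergeichuk did the same for congruence \cite{bil} and for *congruence \cite{dfs}. To apply such a normal form to data of known accuracy, one has to know the size of the neighborhood. The following results bear on this question.
\begin{itemize}
\item Mailybaev \cite{mai} and Garcia-Planas and Mailybaev \cite{gm} computed the Taylor series of reducing transformations for similarity and for matrix pencils. For *congruence, such a series must in general involve the conjugates of the entries, as Klimenko \cite{kli} showed.
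\item For *congruence, \cite[Theorem 4.1]{dfs} gives a radius of order $(ab^2)^{-5}$. Here $a$ is the norm of the matrix, and $b$ bounds the solutions of the linearized problem.
\item For similarity, Bovdi, Salim, and Sergeichuk \cite{bss} obtained a radius of order $(ab^2)^{-1}$.
\end{itemize}
These radii are only lower bounds. They are far too small when eigenvalues are close, since $b$ is then very large.

We prove matching lower and upper bounds for the main theorem of \cite{dfs}:
\begin{itemize}
\item we find the best radius of convergence of a reducing transformation, with its exact leading constant;
\item we show that a real-analytic reduction persists, up to a constant factor, until eigenvalues of different origin can collide, and no further. This radius can be much larger than the first one.
\end{itemize}
For instance, for two blocks $H_{2p}(2)$ and $H_{2p}(2+g)$, the radius in \cite{dfs} is $O(g^{20p-10})$, and an estimate of the type of \cite{bss} gives the order $g^{4p-2}$. The true radius is $\frac13(g/2)^p(1+O(g))$.

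The main theorem is stated in Section \ref{s2}. In Section \ref{s3} we construct the transforming matrix by contour integrals, and in Section \ref{s4} we prove the theorem.

Several ideas come from elsewhere. For similarity, the distance to coalescence of eigenvalues and its relation to pseudospectra were studied by Demmel \cite{dem} and by Alam and Bora \cite{ab}. Separating the eigenvalues is not enough for us, because each spectral part must also be brought close to its original canonical form. To do this we combine the factorization of matrix functions with positive real part, due to Gohberg and Krein \cite{gk}, with the classical use of a square root to turn an equivalence into a congruence. See \cite{mar} for the use of such factorizations in constructing spectral divisors.

\section{The main theorem in terms of radii}\label{s2}

All matrices are complex, $\|\cdot\|$ is the spectral norm, and $\re B:=(B+B^*)/2$. Let $J_q(\lambda)$ be the upper triangular Jordan block. Let $\Delta_q$ be the $q\times q$ matrix whose $(k,l)$ entry is $1$ if $k+l=q+1$, is $i$ if $k+l=q+2$, and is $0$ otherwise. By \cite{hs}, every square matrix is *congruent to a direct sum, unique up to the order of summands, of matrices
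\[
H_{2q}(\lambda):=\begin{bmatrix}0&I_q\\J_q(\lambda)&0\end{bmatrix}\ (|\lambda|>1),\qquad
\mu\Delta_q\ (|\mu|=1),\qquad J_k(0).
\]
We write such a \emph{canonical matrix} as $A=\Ar\oplus\As$, where $\As$ collects the summands $J_k(0)$.

In \cite[Definition 2.1]{dfs}, a pattern $\D$ with entries $0,*,\circ,\bullet$ is attached to $A$. The real space $\D(\C)$ is obtained by letting $*$, $\circ$, and $\bullet$ run over $\C$, $\mathbb R$, and $i\mathbb R$. Let $0^{\swarrow}$ be a block whose stars fill the first column or the last row, whichever is shorter. Let $0^{\nwarrow}$ and $0^{\nearrow}$ be its clockwise rotations by $90$ and $180$ degrees. The blocks of $\D$ are zero except for the following.
\begin{itemize}
\item[(i)] The diagonal block of $H_{2q}(\lambda)$ is $\left[\begin{smallmatrix}0&0\\0^{\swarrow}&0\end{smallmatrix}\right]$. Two such summands with equal $\lambda$ give the block $\left[\begin{smallmatrix}0&0^{\nearrow}\\0^{\swarrow}&0\end{smallmatrix}\right]$ below the diagonal.
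\item[(ii)] The diagonal block of $\mu\Delta_q$ has stars in its first $\lfloor q/2\rfloor$ diagonal places. If $q$ is odd, its central entry is $\circ$ (allowed if $\mu\notin\mathbb R$) or $\bullet$ (allowed if $\mu\notin i\mathbb R$). Two such summands with equal $\mu^2$ give the block $0^{\nwarrow}$ below the diagonal.
\item[(iii)] If $k$ is odd, the block in the rows of $J_k(0)$ and the columns of $\Ar$ has stars in its last row.
\item[(iv)] The diagonal block of $\As$ depends only on $\As$. We do not need its form.
\end{itemize}
The last row in (iii) is one of the options in \cite{dfs}. In (ii) we take $\circ$ if $|\im\mu|\ge|\re\mu|$, and $\bullet$ otherwise. Some such rule is needed, since the family $[\mu+\circ]$ serves only up to the radius $|\im\mu|$.

A \emph{reducing transformation of radius $r$} is a real-analytic function $S(X)$ on the ball $\|X\|<r$ with nonsingular values such that
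\[
S(0)=I,\qquad S(X)^*(A+X)S(X)\in A+\D(\C).
\]

\begin{theorem}[{\cite[Theorem 2.2 and Section 5]{dfs}}]\label{old}
For each $n\times n$ canonical matrix $A$ and each allowed choice in {\rm(ii)},
\[
\C^{n\times n}=T(A)\oplus_{\mathbb R}\D(\C),\qquad T(A):=\{C^*A+AC\mid C\in\C^{n\times n}\},
\]
and $A$ has a reducing transformation of some positive radius.
\end{theorem}

\begin{definition}
Let $\rho(A)$ be the supremum of the radii of reducing transformations. Let $R(A)\le\rho(A)$ be the same supremum over those transformations whose Taylor series at $0$, a series of homogeneous polynomials in $X$ and $\bar X$, converges uniformly on every smaller ball.
\end{definition}

By the \emph{eigenvalues} of a nonsingular matrix $B$ under *congruence we mean those of its cosquare $B^{-*}B$, that is, the roots of $\det(B-zB^*)$. The summand $H_{2q}(\lambda)$ contributes Jordan blocks of size $q$ at $\lambda$ and $1/\bar\lambda$, and $\mu\Delta_q$ contributes one at $\mu^2$. Let $\lambda_\alpha$ be the distinct eigenvalues of $\Ar$, with multiplicities $n_\alpha$ and largest Jordan block sizes $m_\alpha$. Put $m:=\max m_\alpha$, and define $\ba$ by $\lambda_\ba=1/\bar\lambda_\alpha$.

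\begin{definition}
For $|\lambda_\alpha|\ge1$, let $\mathbb D_\alpha(\e)$ be the open disc with center $\lambda_\alpha$ and radius
\[
\bigl((1+|\lambda_\alpha|)\e\bigr)^{1/m_\alpha}\ \text{ if }|\lambda_\alpha|>1,\qquad
2\e^{1/m_\alpha}\ \text{ if }|\lambda_\alpha|=1.
\]
Let $\delta(A)$ be the largest $\e\le1$ such that these discs are pairwise disjoint and those with $|\lambda_\alpha|>1$ do not meet the unit circle.
\end{definition}

\begin{definition}\label{dsig}
The \emph{distance to coalescence} $\sigma(A)$ is the largest $r\le1$ with the following property. For $\|X\|<r$, the matrix $\Ar+X$ is nonsingular, and the characteristic polynomial of its cosquare is a product of pairwise coprime monic polynomials $\chi_\alpha$ that are continuous in $X$ and equal $(z-\lambda_\alpha)^{n_\alpha}$ at $X=0$.
\end{definition}

This factorization is unique. We call the roots of $\chi_\alpha$ the \emph{$\alpha$-eigenvalues}. Each eigenvalue has exactly one label $\alpha$, and keeps it while moving continuously with $X$. The map $z\mapsto1/\bar z$ interchanges the labels $\alpha$ and $\ba$. If $\Ar$ is absent, we put $m=\delta=\sigma=1$.

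\begin{theorem}\label{main}
For all $n$ and $a$ there is a constant $C_0$ such that the following hold for every nonzero $n\times n$ canonical matrix $A$ with $\|A\|\le a$. Write $\delta:=\delta(A)$ and $\sigma:=\sigma(A)$.
\begin{itemize}
\item[\rm(a)] $R(A)\ge\delta/C_0$ and $|R(A)-\delta|\le C_0\,\delta^{1+1/m}$.
\item[\rm(b)] $\sigma/C_0\le\rho(A)\le C_0\,\sigma$. Moreover, $\rho(A)\le\sigma$ if $\sigma<1/C_0$.
\item[\rm(c)] If $A$ has no summands $H_{2q}(\lambda)$, or has no summands $\mu\Delta_q$, then also $|\rho(A)-\delta|\le C_0\,\delta^{1+1/m}$.
\end{itemize}
\end{theorem}

\begin{remark}
The constant $C_0$ does not depend on the distances between eigenvalues. We do not estimate it in terms of $n$ and $a$. When both kinds of nonsingular summands occur, we do not know whether $\rho(A)/\sigma\to1$ as $\sigma\to0$.
\end{remark}

\begin{example}
Let $A=H_{2p}(2)\oplus H_{2p}(2+g)$ with small $g>0$. Then $\delta(A)$, $R(A)$, and $\rho(A)$ all equal $\frac13(g/2)^p(1+O(g))$. The linearized problem contains the equation $J_p(2+g)C-CJ_p(2)=E$, so the number $b$ from the introduction has order $g^{1-2p}$.
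\end{example}

\begin{example}
The hypothesis in (c) cannot be dropped. Let $A=H_2(1+ge^{i\pi/4})\oplus\Delta_2$ and $g\to0^+$. Then $R(A)\sim\delta(A)\sim g^2/4$. Fix $K$, and let $\|X\|\le Kg^2$ and $z=1+g\tau$. Uniformly for bounded $\tau$,
\[
g^{-4}\det\bigl(A+X-z(A+X)^*\bigr)=(\tau^2+\xi)(\tau-e^{i\pi/4})(\tau-e^{3i\pi/4})+o(1),
\]
where $\xi=4g^{-2}\im x_{33}$ is real and bounded. Two roots stay near the coordinate axes, and the other two stay near $e^{i\pi/4}$ and $e^{3i\pi/4}$. Hence $\sigma(A)\ge Kg^2$ for small $g$, and $\rho(A)/R(A)\to\infty$ by (b).
\end{example}

\emph{The plan of the proof} is as follows. We first remove the singular summands. We then use contour integrals to make the perturbation small and block diagonal with respect to the eigenvalues. Such perturbations can be reduced within a radius that does not depend on the gaps between eigenvalues. For the upper bounds we show that a reducing transformation prevents collisions.

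From now on, the constants in $O(\cdot)$ and $\lesssim$, the positive constants $c,c_0,c_1,\dots$, and the meaning of ``small'' depend only on $n$ and $a$. Note that $\Ar^{-1}=O(1)$, since $|\det\Ar|\ge1$.

\section{Construction of the transforming matrix}\label{s3}

We replace $X^*$ by an independent variable $Y$. Let $\mathcal B_r:=\{(X,Y)\mid\|X\|,\|Y\|<r\}$. For a holomorphic matrix function $F$ on $\mathcal B_r$, put
\[
F^\dagger(X,Y):=F(Y^*,X^*)^*.
\]
This function is holomorphic, has the same supremum norm as $F$, and equals $F^*$ when $Y=X^*$. We call a transformation of radius $r$ \emph{extendable} if it is the restriction to $Y=X^*$ of a holomorphic function on $\mathcal B_r$. If $A$ has an extendable reducing transformation of radius $r$, then $R(A)\ge r$.

\subsection{Reductions that do not depend on the gaps}

We begin with a standard contraction argument. It gives the analogue for *congruence of the bound in \cite{bss}.

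\begin{lemma}\label{contr}
Let $\E$ be a real space of matrices, and let $\Lambda$ be a real linear map of norm at most $b$ such that $X+\Lambda(X)^*A+A\Lambda(X)\in\E$ for all $X$. Then the matrices $A+X$ are reduced to $A+\E$ by an extendable transformation $I+C$ of radius
\[
r=\frac1{32b(1+2b\|A\|)}.
\]
The values of $C$ lie in the complex span of the range of $\Lambda$, and $\|C\|\le4b\max(\|X\|,\|Y\|)$.
\end{lemma}

\begin{proof}
Write $\Lambda(X)=\Lambda_1(X)+\Lambda_2(X^*)$ with complex linear $\Lambda_1,\Lambda_2$ of norm at most $b$. For a bounded holomorphic $Z$ on $\mathcal B_r$, put $C:=\Lambda_1(Z)+\Lambda_2(Z^\dagger)$, and consider the map
\[
Z\mapsto X+C^\dagger X+XC+C^\dagger(A+X)C.
\]
On the ball $\sup\|Z\|\le2r$ we have $\|C\|\le4br\le1/8$. The image has norm at most $(81/64+1/4)r<2r$, and the Lipschitz constant is at most $1/8+1/4+1/64<1$. The fixed point satisfies
\[
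(I+C)^\dagger(A+X)(I+C)=A+Z+C^\dagger A+AC,
\]
which lies in $A+\E$ when $Y=X^*$. The bound on $C$ follows by applying uniqueness of the fixed point to smaller $r$.
\end{proof}

\begin{lemma}\label{sing}
If $\Ar$ has a reducing transformation of small radius $\e$, then $A$ has one of radius $\e-O(\e^2)$. If the first is extendable, so is the second.
\end{lemma}

\begin{proof}
Partition matrices conformally to $\Ar\oplus\As$. Let $\E_1$ be the space of matrices supported in the $(1,1)$ block, and let $\E:=\D(\C)+\E_1$. We construct $C=\Lambda(X)$ with $C_{11}=0$ and $\Lambda=O(1)$. The block $C_{22}$ is given by Theorem \ref{old}, and there are only finitely many possible $\As$.

For the off-diagonal blocks, we treat each summand $J=J_k(0)$ separately. We annihilate the $(1,2)$ block by taking $C_{12}=-\Ar^{-1}(X_{12}+C_{21}^*J)$. With $\Xi:=\Ar^{-*}\Ar$, the $(2,1)$ block becomes
\[
X_{21}-X_{12}^*\Xi+JC_{21}-J^TC_{21}\Xi.
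\]
If $u_1,\dots,u_k$ are the rows of $C_{21}$ and $u_0=u_{k+1}=0$, then the last two terms add $u_{j+1}-u_{j-1}\Xi$ to row $j$. For odd $k$, put $u_1=0$ and annihilate rows $1,\dots,k-1$ in turn. For even $k$, annihilate rows $1,3,\dots,k-1$ and then $k,k-2,\dots,2$. Since $\Xi^{\pm1}=O(1)$, we get $\Lambda=O(1)$.

Lemma \ref{contr} now reduces $A+X$ to $A+\E$. As $C_{11}=0$, the new $(1,1)$ block is $\Ar+X_{11}+O(\e^2)$ on $\mathcal B_\e$. We reduce it by a transformation $S\oplus I$, which preserves the form of the other blocks by (iii).
\end{proof}

If $\Ar$ is absent, the same proof gives $R(A)\gtrsim1$. In the rest of this section, $A=\Ar$.

The generalized eigenspace of $A^{-*}A$ for $\lambda_\alpha$ is spanned by coordinate vectors. Let $V_\alpha$ be the matrix with these columns. We call $X$ \emph{split} if $V_\beta^*XV_\alpha=0$ whenever $\beta\ne\ba$. The matrices $A$, $A^*$, and all matrices in $\D(\C)$ are split.

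\begin{lemma}\label{split}
There is an extendable transformation of radius $c$ that reduces $A+X$ to $A+\D(\C)$ for all split $X$ with $\|X\|<c$.
\end{lemma}

\begin{proof}
By Theorem \ref{old}, each split matrix has the form $D+C^*A+AC$, where $D\in\D(\C)$ and $C$ preserves the range of every $V_\alpha$. We claim that $C$ can be given by a real linear map of norm $O(1)$. This is a separate question for each pair $\{\alpha,\ba\}$. It suffices to check surjectivity on a compact set of parameters. For the summands $\pm\mu\Delta_q$, Theorem \ref{old} gives surjectivity on the closed arcs $|\im\mu|\ge|\re\mu|$ with $\circ$, and on $|\im\mu|\le|\re\mu|$ with $\bullet$.

For the summands $H_{2q}(\lambda)$, we check it for $1\le|\lambda|\le a$. After a permutation, $A=\left[\begin{smallmatrix}0&I\\J&0\end{smallmatrix}\right]$ with a Jordan matrix $J$, and split matrices have the form $\left[\begin{smallmatrix}0&E^*\\F&0\end{smallmatrix}\right]$. The matrix $C=C_1\oplus C_2$ adds $(C_2^*+C_1,\ C_2^*J+JC_1)$ to $(E,F)$. Modulo these additions, $(E,F)$ is determined by the class of $F-EJ$ modulo all $JC_1-C_1J$. The pattern allows blocks $0^{\swarrow}$ on and below the block diagonal of $F$, and above that of $E$. In each block, the matrices $0^{\swarrow}$ represent all classes \cite[Theorem 4.4]{arn}, and right multiplication by $J$ permutes the classes. This proves the claim.

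Let $\pi$ be the coordinate projection onto split matrices. Apply Lemma \ref{contr} with $\E=\D(\C)+\ker\pi$ and with $\Lambda$ depending only on $\pi X$. The resulting transformation preserves the range of every $V_\alpha$, so it carries split matrices to split matrices.
\end{proof}

\subsection{Splitting by contour integrals}

Choose $\omega$ with $|\omega|=1$ such that $|\lambda_\alpha+\omega^2|\gtrsim1$ for all $\alpha$. For $B=A+X$ and $B^\dagger=A^*+Y$, put
\[
P:=\frac{\bar\omega B+\omega B^\dagger}2,\quad
Q:=\frac{\bar\omega B-\omega B^\dagger}{2i},\quad
M(t):=tP-Q,\quad t:=i\,\frac{\omega^2-z}{\omega^2+z}.
\]
Then $B=\omega(P+iQ)$, and $B-zB^\dagger$ is a scalar multiple of $M(t)$. The reflection $z\mapsto1/\bar z$ becomes $t\mapsto\bar t$. We write $F^\#(t):=F(\bar t)^\dagger$, so that $M^\#=M$.

The subscript $0$ refers to $X=Y=0$. We have $P_0^{-1}=O(1)$, and the points $t_\alpha:=t(\lambda_\alpha)$ are $O(1)$. The only nonzero blocks of $M_0$ are
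\[
M_\alpha(t):=V_\ba^*M_0(t)V_\alpha=:tP_\alpha-Q_\alpha,
\]
and
\begin{equation}\label{res}
\|M_\alpha(t)^{-1}\|\lesssim|t-t_\alpha|^{-m_\alpha}\qquad\text{for }t=O(1).
\end{equation}
Define
\begin{equation}\label{phi}
G_\alpha:=V_\alpha^*M^{-1}V_\ba,\qquad
\Phi_\alpha:=M_\alpha G_\alpha=V_\ba^*\bigl(I+(M-M_0)M_0^{-1}\bigr)^{-1}V_\ba.
\end{equation}

Where $\re\Phi_\alpha\ge I/2$, let $\Psi_\alpha$ be the principal square root (see \cite[Section V.3]{kato}):
\[
\Psi_\alpha=\frac1\pi\int_0^\infty s^{-1/2}\bigl(I-s(sI+\Phi_\alpha)^{-1}\bigr)\,ds.
\]
Here $\|(sI+\Phi_\alpha)^{-1}\|\le(s+1/2)^{-1}$, and the expression in large parentheses has norm at most $\min(2,\|\Phi_\alpha\|/s)$. Hence
\begin{equation}\label{root}
\re\Psi_\alpha\ge I/\sqrt2,\qquad\|\Psi_\alpha\|\lesssim\|\Phi_\alpha\|^{1/2}.
\end{equation}
We have $\Phi_\ba^\#=G_\alpha M_\alpha=M_\alpha^{-1}\Phi_\alpha M_\alpha$. The same similarity relates the square roots, and therefore
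\begin{equation}\label{sym}
G_\alpha=\Psi_\ba^\#M_\alpha^{-1}\Psi_\alpha.
\end{equation}

The next lemma is the form of the Gohberg--Krein theorem \cite{gk} that we need.

\begin{lemma}\label{wh}
Let $\Psi$ be holomorphic near a circle $\Gamma$ of radius $r$, with $\re\Psi\ge I/2$ on $\Gamma$. There are unique $U$, holomorphic on the closed disc, and $\Omega=I+K/t+O(t^{-2})$, holomorphic on the closed exterior, such that $\Psi U=\Omega$. They depend analytically on parameters if $\Psi$ does, and $\|K\|\le2r\max_\Gamma\|\Psi-I\|$.
\end{lemma}

\begin{proof}
Use normalized arc length on $\Gamma$. The compression $\mathcal T$ of multiplication by $\Psi$ to the Hardy space $H^2$ has real part at least $1/2$, so $\|\mathcal T^{-1}\|\le2$. The required identity means $\mathcal TU=I$, column by column. It continues $U$ and $\Omega$ holomorphically across $\Gamma$. Finally, $K=\frac1{2\pi i}\oint_\Gamma(\Psi-I)U\,dt$.
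\end{proof}

\begin{lemma}\label{gram}
Let $\mathcal R_\alpha$ be pairwise disjoint bounded domains whose boundaries consist of circles on which $M$ is invertible. Let $\Gamma_\alpha$ be circles around $t_\alpha$. Assume that conjugation maps $\mathcal R_\alpha,\Gamma_\alpha$ to $\mathcal R_\ba,\Gamma_\ba$. Let $U_\alpha$ be holomorphic on the closure of $\mathcal R_\alpha$, let $\Omega_\alpha=I+K_\alpha/t+\cdots$ be holomorphic on and outside $\Gamma_\alpha$, and suppose that
\begin{equation}\label{mom}
\oint_{\partial\mathcal R_\alpha}t^jU_\ba^\#G_\alpha U_\alpha\,dt
=\oint_{\Gamma_\alpha}t^j\Omega_\ba^\#M_\alpha^{-1}\Omega_\alpha\,dt,\qquad j=0,1.
\end{equation}
Then the matrix
\begin{equation}\label{S}
S:=\sum_\alpha S_\alpha V_\alpha^*,\qquad
S_\alpha:=\frac1{2\pi i}\oint_{\partial\mathcal R_\alpha}M^{-1}V_\ba U_\alpha P_\alpha\,dt,
\end{equation}
is nonsingular, and $S^\dagger BS-A$ is split and has norm $O\bigl(\max_\alpha(\|K_\alpha\|+\|K_\alpha^\dagger\|)\bigr)$.
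\end{lemma}

\begin{proof}
We have $M^{-1}=(tI-P^{-1}Q)^{-1}P^{-1}$ if $P$ is invertible, and we may assume this by continuity when computing the products below. Also
\[
S_\ba^\dagger=\frac1{2\pi i}\oint_{\partial\mathcal R_\alpha}P_\alpha U_\ba^\#V_\alpha^*M^{-1}\,dt.
\]
The Riesz functional calculus of $P^{-1}Q$ is multiplicative. Applying this to the entries of $U_\bb^\#$ and $U_\alpha$, we get $S_\bb^\dagger PS_\alpha=S_\bb^\dagger QS_\alpha=0$ for $\beta\ne\alpha$. For $\beta=\alpha$, these products equal $P_\alpha\mathcal I_jP_\alpha$ with $j=0$ and $j=1$, where $2\pi i\,\mathcal I_j$ is the integral \eqref{mom}. Expanding its right-hand side at infinity gives
\[
S_\ba^\dagger PS_\alpha=P_\alpha,\qquad
S_\ba^\dagger QS_\alpha=Q_\alpha+P_\alpha K_\ba^\dagger+K_\alpha P_\alpha.
\]
In particular $S^\dagger PS=P_0$, so $S$ is nonsingular.
\end{proof}

The lemma gives no bound on $S-I$, and we need none. This is what allows us to go beyond Lemma \ref{contr}.

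\section{Proof of Theorem \ref{main}}\label{s4}

\subsection{The lower bound for $R(A)$}

By Lemma \ref{sing}, it suffices to consider $A=\Ar$ and to construct, for each small $\e\le\delta$, an extendable reducing transformation of radius $\e(1-O(\e^{1/m}))$.

We choose discs $\mathcal R_\alpha$ in the $z$-plane. For $|\lambda_\alpha|>1$, let $\mathcal R_\alpha:=\mathbb D_\alpha(\e)$, and let $\mathcal R_\ba$ be its reflection in the unit circle. For $|\lambda_\alpha|=1$, let
\[
\mathcal R_\alpha:=\{z:\ |z-\lambda_\alpha|<r|z+\lambda_\alpha|\},\qquad
r:=\frac{\e^{1/m_\alpha}}{1+\e^{1/m_\alpha}}.
\]
This disc is invariant under the reflection, lies in $\mathbb D_\alpha(\e)$, and contains all $z$ with $|z-\lambda_\alpha|<2r/(1+r)$. Since $\e\le\delta$, the discs $\mathcal R_\alpha$ are pairwise disjoint.

Put $\nu_\alpha(z):=(1+|z|)\,\|(V_\ba^*(A-zA^*)V_\alpha)^{-1}\|$ and $d:=|z-\lambda_\alpha|$. If $|\lambda_\alpha|>1$, the inverted matrix is a direct sum of blocks $J_q(\lambda_\alpha-z)$, so
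\[
\nu_\alpha(z)\le(1+|\lambda_\alpha|+d)\sum_{k=1}^{m_\alpha}d^{-k}.
\]
If $|\lambda_\alpha|=1$, it is a direct sum of blocks
\begin{equation}\label{delta}
\mu\bigl((1-w)\Delta'+i(1+w)\Delta''\bigr),\qquad w:=z/\lambda_\alpha,
\end{equation}
where $\Delta_q=\Delta'+i\Delta''$ with real $\Delta',\Delta''$. Here $\Delta'$ is a symmetric permutation matrix and $\Delta'\Delta''=J_q(0)$, so
\[
\nu_\alpha(z)\le\sum_{k=1}^{m_\alpha}\Bigl(\frac{2+d}d\Bigr)^k.
\]
Both bounds decrease in $d$, and $\nu_\ba(z)=\nu_\alpha(1/\bar z)$. Hence, with $\theta$ a suitable constant multiple of $\e^{1/m}$,
\[
\nu_\alpha(z)\le(1+\theta)/\e\qquad\text{for all }\alpha\text{ and }z\notin\mathcal R_\alpha.
\]

Now pass to the $t$-plane. There the $\mathcal R_\alpha$ are discs of radius $O(\e^{1/m})$. Let $\Gamma_\alpha:=\partial\mathcal R_\alpha$. For $(X,Y)\in\mathcal B_{(1-2\theta)\e}$, we have on each $\Gamma_\alpha$
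\[
\|(M-M_0)M_0^{-1}\|=\|(X-zY)(A-zA^*)^{-1}\|\le1-\theta.
\]
Every strict contraction $E$ satisfies $\re\bigl((I+E)^{-1}\bigr)\ge I/2$. So \eqref{phi} gives $\re\Phi_\alpha\ge I/2$ and $\|\Phi_\alpha\|\le1/\theta$. By \eqref{root} and Lemma \ref{wh}, we obtain $\Psi_\alpha U_\alpha=\Omega_\alpha$ with
\[
\|K_\alpha\|\lesssim\e^{1/m}\theta^{-1/2}\lesssim\e^{1/(2m)}.
\]
The identity \eqref{sym} gives \eqref{mom}. The matrix \eqref{S} is holomorphic in $(X,Y)$. It equals $I$ at the origin, where $U_\alpha=I$. By Lemma \ref{gram} it transforms $A+X$ into a small split perturbation of $A$, and Lemma \ref{split} completes the reduction.

Taking $\e=\min(\delta,c)$ proves the lower bounds in (a) and (c).

\subsection{The upper bounds}

First, $\rho(A)\le\|A\|$. Otherwise we could differentiate $S(X)^*(A+X)S(X)$ at $X=-A$. The derivative there is surjective, so $\D(\C)=\C^{n\times n}$. This contradicts $0\ne A\in T(A)$. Hence we need to consider only small $\delta$ and $\sigma$.

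Put $r_0:=\min(1,\|\Ar^{-1}\|^{-1})\gtrsim1$. For $X$ of the size of $\Ar$ and $s\in\C$, put
\[
L_X(z,s):=\Ar+sX-z(\Ar^*+sX^*).
\]

\begin{lemma}\label{obs}
{\rm(i)} $\sigma(A)\ge\min(\rho(A),r_0)$.

{\rm(ii)} If $X$ is split, $\|X\|<\min(R(A),r_0)$, and $|s|=1$, then the polynomials $\det(V_\ba^*L_X(z,s)V_\alpha)$ in $z$ are pairwise coprime.
\end{lemma}

\begin{proof}
Fix a reducing transformation, and let $F(X)$ be the $(1,1)$ block of the normal form of $(\Ar+X)\oplus\As$. This block is split.

\emph{Step 1: $F(X)$ is *congruent to $\Ar+X$ for $X$ near $0$.}
Let $\E_1$ be as in the proof of Lemma \ref{sing}. By Theorem \ref{old} and (iii)--(iv), the codimension of $T(B\oplus\As)+\E_1$ is the same for all nonsingular $B$. Hence the map
\[
(S,X)\mapsto S^*\bigl((\Ar+X)\oplus\As\bigr)S
\]
has constant rank near $(I,0)$. Its local image is a manifold transversal to $A+\D(\C)$. Their intersection has tangent space $(T(A)+\E_1)\cap\D(\C)=\E_1\cap\D(\C)$ at $A$. It contains $A+(\E_1\cap\D(\C))$ near $A$, and so locally coincides with it. Thus the normal form is $F(X)\oplus\As$, and uniqueness of the canonical form allows us to cancel $\As$.

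\emph{Step 2: the characteristic polynomial factors.}
Let $\|X\|$ be less than $r_0$ and than the radius of the transformation. For all $X'$ near $X$, the functions $F(sX')$ and $F(sX')^*$ of real $s$ extend holomorphically to a fixed convex neighborhood $\mathcal N\subset\C$ of $[0,1]$, continuously in $X'$. In case (ii), we take for $\mathcal N$ a disc $|s|<r$ with $r>1$. We may assume that $|s|\,\|X'\|<r_0$ on $\mathcal N$.

Divide the extension of $\det(V_\ba^*(F-zF^*)V_\alpha)$ by its leading coefficient in $z$, and call the result $\chi_\alpha(z,s,X')$. It is meromorphic in $s$. By Step 1 and the identity theorem, $\prod_\alpha\chi_\alpha$ is the monic multiple of $\det L_{X'}(z,s)$. The roots of the latter are locally bounded, so each $\chi_\alpha$ is holomorphic in $s$. It is also continuous in $X'$, by Cauchy's formula on circles that avoid the zeros of the leading coefficient.

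\emph{Step 3: the factors are coprime.}
The map $(z,s,X,Y)\mapsto\Ar+sX-z(\Ar^*+sY)$ is a submersion for $s\ne0$. By the transversality theorem, for almost all $(X,Y)$ it is transversal, as a function of $(z,s)$, to each manifold of matrices of fixed rank. It then avoids the matrices of corank at least $2$, which have codimension at least $4$, and its determinant has nonzero differential at each of its zeros. The exceptional pairs $(X,Y)$ form a constructible null set, so they lie in a proper algebraic subset. Such a subset contains no nonempty open part of $\{Y=X^*\}$. Hence, for a dense set of $X'$, the function $\det L_{X'}$ has no critical zeros with $s\ne0$.

Suppose that $\chi_\alpha$ and $\chi_\beta$, $\alpha\ne\beta$, have a common root for $X$ and some $s_0\in\mathcal N$. Their resultant vanishes at $s_0$ but not at $0$. By Hurwitz's theorem, it has a zero near $s_0$ for every $X'$ near $X$. A common zero of two factors is a critical zero of $\det L_{X'}$, a contradiction.

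The factors $\chi_\alpha(z,1,X)$ therefore satisfy Definition \ref{dsig}, which proves (i). If $X$ is split, then $\chi_\alpha$ is the monic multiple of $\det(V_\ba^*L_XV_\alpha)$ for $s$ near $0$, and hence for all $s\in\mathcal N$. This proves (ii).
\end{proof}

Part (i) gives the upper bounds in (b). For (a) and (c) we use two split perturbations of norm $|\xi|$. Write $\lambda:=\lambda_\alpha$ and $q:=m_\alpha$.
\begin{itemize}
\item If $|\lambda|>1$, perturb one summand $H_{2q}(\lambda)$ by the blocks $X_{21}=\xi e_qe_1^T$ and $X_{12}^*=-(\bar\lambda/|\lambda|)X_{21}$, with $\xi\in\C$. Then $V_\ba^*L_XV_\alpha$ is singular if
\begin{equation}\label{c1}
(z-\lambda)^q=s\xi\,(1+z\bar\lambda/|\lambda|).
\end{equation}
\item If $|\lambda|=1$, perturb one summand $\mu\Delta_q$ by $i\mu\xi e_1e_1^T$, with $\xi\in\mathbb R$. This replaces $\Delta''$ in \eqref{delta} by $\Delta''+s\xi e_1e_1^T$. So $V_\ba^*L_XV_\alpha$ is singular if
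\begin{equation}\label{c2}
\Bigl(i\,\frac{\lambda-z}{\lambda+z}\Bigr)^q=s\xi.
\end{equation}
The left-hand side is real when $|z|=1$.
\end{itemize}

Let $\delta$ be small. Then one of the following contacts occurs among the discs $\mathbb D_\alpha(\delta)$.
\begin{enumerate}
\item Two discs with centers off the unit circle touch at $z$. Take $s=1$ and solve \eqref{c1} for both.
\item A disc with $|\lambda_\alpha|>1$ touches the unit circle at $z$. Take $s=1$ and solve \eqref{c1}. Since $z=1/\bar z$, the blocks of both $\alpha$ and $\ba$ are singular.
\item Two discs with centers on the unit circle touch. Let $z$ divide the short arc between the centers in the ratio of the radii. Take $s=1$ and solve \eqref{c2} for both.
\item Discs of different kinds touch at $z$. Choose $|s|=1$ so that \eqref{c2} has a real solution $\xi$, and then solve \eqref{c1}.
\end{enumerate}
In each case we get a split $X$ with $\|X\|=\delta(1+O(\delta^{1/m}))$ for which two blocks of $L_X(z,s)$ are singular at the same $z$. Lemma \ref{obs}(ii) gives $R(A)\le\|X\|$, which completes (a).

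Under the hypothesis of (c), case 4 does not occur, so $s=1$. If $\|X\|<\sigma$, following the two eigenvalues as $X$ shrinks to $0$ would give $z$ two labels. Hence $\rho(A)\le\sigma\le\|X\|$, which completes (c).

\subsection{The lower bound for $\rho(A)$}

By Lemma \ref{sing} we may assume that $A=\Ar$. We take $Y=X^*$ and work in the $t$-plane. The pencil $M$ is Hermitian, and $\|M(t)-M_0(t)\|\lesssim\|X\|$ for $t=O(1)$. Adding $-i\omega Z$ to $X$, with $Z$ Hermitian, adds $Z$ to $M$.

The new difficulty is that a disc containing the $\alpha$-eigenvalues for a real $t_\alpha$ may also contain nonreal points $t_\beta$. We first show that the absence of collisions forces a resolvent estimate near such $t_\beta$.

\subsubsection{A resolvent estimate}

\begin{lemma}\label{rat}
Let $f$ be a rational function of degree at most $n$, let $0<k:=|f(t_1)|<\infty$, and let $r>0$. Put $c_3:=(100n)^{-4n}$. At least one of the following holds:
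\begin{itemize}
\item[\rm(i)] in the disc $|t-t_1|\le r$ there is a path from $t_1$ to a point at which $f$ is real, and $|f|\le2k$ along it;
\item[\rm(ii)] $k/3\le|f|\le3k$ on the disc $|t-t_1|\le c_3r$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume that $f$ is nonconstant and (i) fails. Put $N:=100n$. For one of the radii $r'=rN^{-2j}$, $0\le j\le2n$, the annulus $r'/N<|t-t_1|<Nr'$ contains no zeros or poles of $f$. On the circle $\Gamma$ of radius $r'$ we then have $f=w_0(t-t_1)^l(1+e(t))$ with $l\in\mathbb Z$ and $|e|\le1/10$.

Paths can be lifted through the branched covering $f$. Lift the segment from $f(t_1)$ to $0$, starting at $t_1$. The lift must meet $\Gamma$, since (i) fails. Hence $|f|\le11k/9$ on $\Gamma$. If $l\ne0$, we could continue along $\Gamma$ to a real value. So $l=0$ and $|w_0|\le10k/9$.

Suppose that $|f-w_0|\ge|w_0|/2$ at some point inside $\Gamma$. Go from $\Gamma$ straight towards this point until equality first holds. Then lift the path that runs along $|w-w_0|=|w_0|/2$ to $w_0/2$, and from there straight to $0$. This lift cannot meet $\Gamma$, so we obtain (i), a contradiction. Thus $|f-w_0|<|w_0|/2$ on and inside $\Gamma$, which implies (ii).
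\end{proof}

For nonreal $t_\beta$, let $M^\beta$ be obtained from $M$ by deleting the rows and columns that belong to $V_\beta$ and $V_\bb$. Let $N_\beta$ be the principal submatrix of $M_0$ on these rows and columns.

\begin{lemma}\label{key}
Let $\|X\|\le\sigma/2$, $y:=|\im t_\beta|>0$, and $q:=m_\beta$. There is $d\le y$ such that $d^q\gtrsim\sigma$ and
\[
\|M^\beta(t)^{-1}\|\lesssim d^q/\sigma^2\qquad\text{for }|t-t_\beta|\le d.
\]
\end{lemma}

\begin{proof}
By symmetry, assume that $\im t_\beta>0$.

\emph{Step 1: test pencils.}
On a largest Jordan block for $t_\beta$, the matrix $P_0^{-1}Q_0$ is triangular Toeplitz, and its first off-diagonal is bounded away from zero. Solving a triangular system, we find vectors $w$ in the range of $V_\beta$ and $v$ in the range of $V_\bb$, both $O(1)$, such that $w^*M_0^{-1}v=(t-t_\beta)^{-q}$. For a vector $x$ in the coordinates of $M^\beta$, consider
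\begin{equation}\label{test}
(M^\beta\oplus N_\beta)-\xi xx^*-bvw^*-\bar bwv^*+xu^*+ux^*,
\end{equation}
where $\xi\in\mathbb R$, $b,\zeta\in\C$, and $u:=|\zeta|^{1/2}w+\zeta|\zeta|^{-1/2}v$ (with $u=0$ if $\zeta=0$). Fix $c_0$ so small that \eqref{test} comes from a perturbation of $A$ of norm less than $\sigma$ whenever
\[
\|x\|\le2,\qquad|\xi|,|b|\le c_0\sigma,\qquad|\zeta|\le c_0\sigma^2.
\]
Put $p:=(t-t_\beta)^q-b$ and $f:=1/(x^*(M^\beta)^{-1}x)$. We have
\[
u^*(N_\beta-bvw^*-\bar bwv^*)^{-1}u=\zeta/p+\bar\zeta/p^\#.
\]
Taking a Schur complement, we see that the determinant of \eqref{test} is a polynomial multiple of
\begin{equation}\label{sec}
(f-\xi)pp^\#-\zeta p^\#-\bar\zeta p.
\end{equation}

If $\zeta=0$, the pencil is a direct sum. By continuity, the roots of $p$ are then $\beta$-eigenvalues, and the eigenvalues of $M^\beta-\xi xx^*$ are not. A real number is never a $\beta$-eigenvalue, since it would also have the label $\bb$. Put $d_0:=(c_0\sigma)^{1/q}/10$. Varying $b$, we conclude that $10d_0<y$ and that $M^\beta$ is invertible for $|t-t_\beta|\le d_0$.

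If $M^\beta$ is empty, take $d=d_0$. Otherwise let $1/\kappa$ be the maximum of $\|(M^\beta)^{-1}\|$ on this disc, attained at $t_1$. If $\kappa\ge c_1\sigma$, where $c_1$ is fixed below, we again take $d=d_0$. So let $\kappa<c_1\sigma$, and fix $b:=(t_1-t_\beta)^q$.

The numerical radius of a matrix is at least half its norm. Hence there is a unit vector $x_0$ such that $\kappa/2\le|f(t_1)|\le4\kappa$ for all $x$ with $\|x-x_0\|\le1/10$. Take any such $x$.

\emph{Step 2: a forbidden path.}
We claim that there is no path from $t_1$ to a point $t_2$ with the following properties. It lies in the open upper half-plane, except possibly for $t_2$. The number $\xi:=f(t_2)$ is real, $|\xi|\le c_0\sigma$, and along the path $f$ is finite and
\begin{equation}\label{path}
|p|\,|f-\xi|\le c_0\sigma^2\bigl(1-|p/p^\#|\bigr).
\end{equation}

Indeed, the roots of $p$ lie in the upper half-plane, so $|p/p^\#|<1$ there. At each nonreal point $t$ of the path, \eqref{sec} vanishes for exactly one $\zeta=\zeta(t)$. This value is continuous in $t$, satisfies $|\zeta|\le c_0\sigma^2$, and is zero at $t_1$. So $t$ remains a $\beta$-eigenvalue along the path. If $t_2$ is not real, then $\zeta(t_2)=0$ and $t_2$ is an eigenvalue of $M^\beta-\xi xx^*$. If $t_2$ is real, a convergent subsequence of the $\zeta(t)$ gives a real $\beta$-eigenvalue. Both contradict Step 1.

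\emph{Step 3: the estimate.}
Define $d_1$ by $\kappa d_1^q=c_2\sigma^2$. We choose $c_2$ small enough for the two applications of \eqref{path} below. We then choose $c_1$ so small that the values $\xi=O(\kappa)$ occurring there satisfy $|\xi|\le c_0\sigma$, and that $c_3d_1\ge2d_0$. For $\im t\ge0$ and $|t-t_1|\lesssim y$ we have
\[
1-|p/p^\#|\ge1-\frac{|t-t_1|}{|t-\bar t_1|}\gtrsim\frac{\im t}y.
\]

Apply Lemma \ref{rat} with $r=\min(d_1,y/2)$. A path as in (i) would satisfy $|p|\,|f-\xi|\lesssim\kappa d_1^q=c_2\sigma^2$ and $\im t\gtrsim y$, and hence \eqref{path}. So (ii) holds.

Suppose that $y/2\le d_1$. Then $f$ has no zeros or poles within distance $c_3y/2$ of $t_1$. Consider the segments from $t_1$ to $n+1$ equally spaced points of $[\re t_1-y,\re t_1+y]$. One of them, $[t_1,t_2]$, stays at distance $\gtrsim y$ from all poles. Writing $f(t)/f(t_1)$ as a product over zeros and poles, we get $|f|\lesssim\kappa$ in a neighborhood of width $\gtrsim y$ of this segment. By Cauchy's estimate,
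\[
|f(t)-f(t_2)|\lesssim\kappa\,\im t/y\qquad\text{on }[t_1,t_2].
\]
The value $f(t_2)$ is real, and $|p|\lesssim y^q\lesssim d_1^q$ on the segment. So \eqref{path} holds, a contradiction.

Thus $r=d_1<y/2$, and $|x^*M^\beta(t)^{-1}x|\lesssim1/\kappa$ for $|t-t_1|\le c_3d_1$ and $\|x-x_0\|\le1/10$. By polarization, $\|(M^\beta)^{-1}\|\lesssim1/\kappa$ on this disc. In particular, $(M^\beta)^{-1}$ has no poles there. Take $d:=c_3d_1/2$.
\end{proof}

\subsubsection{Choice of contours}

Fix a small constant $\eta$, and then $\e=c\sigma$ with $c$ small compared with $\eta$. Let $\|X\|<\e$. Suppose that $d\le|\im t_\beta|$ and that $M^\beta$ is invertible for $|t-t_\beta|\le d$. The Schur complement of $M^\beta$ in $M$ is $N_\beta+E$ with $E$ holomorphic on this disc. By \eqref{res}, on its boundary
\begin{equation}\label{schur}
\|EN_\beta^{-1}\|\lesssim\bigl(\e+\e^2\|(M^\beta)^{-1}\|\bigr)d^{-m_\beta}.
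\end{equation}

We claim that the radius in Lemma \ref{key} satisfies $d\le2|t_\beta-t_\gamma|$ for all $\gamma\ne\beta$. This is clear if $t_\gamma$ is real or $\gamma=\bb$. Otherwise apply Lemma \ref{key} to $\gamma$ and the pencil $M^\beta\oplus N_\beta$, which comes from a compression of $X$. The resulting disc, of radius $d'$, contains neither $t_\beta$ nor $t_\bb$. By \eqref{schur} and Rouch\'e's theorem, it contains an eigenvalue of this pencil, hence of $M^\beta$. So $d\le|t_\beta-t_\gamma|+d'\le2|t_\beta-t_\gamma|$.

Call $d$ \emph{admissible} for $\beta$ if $M^\beta$ is invertible for $|t-t_\beta|\le d$ and
\begin{gather*}
100nd<\min_{\gamma\ne\beta}|t_\beta-t_\gamma|,\qquad\e d^{-m_\beta}<\eta,\\
\e^2d^{-m_\beta}\max_{|t-t_\beta|=d}\|M^\beta(t)^{-1}\|<\eta.
\end{gather*}
The radius from Lemma \ref{key}, divided by $300n$, is admissible. Admissibility is an open condition on $X$. For fixed $X$, the admissible radii form an interval, by the maximum principle for $(t-t_\beta)^{-m_\beta}(M^\beta)^{-1}$ on an annulus. Choose admissible radii $d_\beta=d_\bb$. Let $\mathcal R_\beta$ be the corresponding discs and $\Gamma_\beta$ their boundaries.

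If $t_\alpha\ne t_\gamma$ are real, then $|t_\alpha-t_\gamma|^{m_\alpha}\gtrsim\sigma$, because \eqref{c2} moves an $\alpha$-eigenvalue to $\lambda_\gamma$. Fix $c_4$ such that $r_\alpha:=c_4\sigma^{1/m_\alpha}\le|t_\alpha-t_\gamma|/8$ for all such pairs. For real $t_\alpha$, let $\Gamma_\alpha$ be a circle with center $t_\alpha$ whose radius lies in $[r_\alpha,2r_\alpha]$ and differs from every $|t_\beta-t_\alpha|$ by at least $r_\alpha/(2n)$. Its distance from a nonreal $t_\beta$ is at least $|t_\beta-t_\alpha|/(8n)>2d_\beta$. Let $\mathcal R_\alpha$ be the interior of $\Gamma_\alpha$ with the closures of the discs $\mathcal R_\beta$ removed. All these domains are pairwise disjoint.

By \eqref{res}, $\e\|M_0^{-1}\|=O(\eta)$ on $\Gamma_\alpha$ for real $t_\alpha$. Together with \eqref{phi} and \eqref{schur}, this gives
\[
\Phi_\gamma=I+O(\eta),\qquad\Psi_\gamma=I+O(\eta)\qquad\text{on every }\Gamma_\gamma.
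\]

\subsubsection{The transformation}

For nonreal $t_\beta$, Lemma \ref{wh} gives $\Psi_\beta U_\beta=\Omega_\beta$, and \eqref{mom} follows from \eqref{sym}. For real $t_\alpha$, we must first cancel the contributions of the holes in $\mathcal R_\alpha$.

Let $\Gamma_\beta$ lie inside $\Gamma_\alpha$. On $\Gamma_\beta$ we have $\e\|M_\gamma^{-1}\|=O(\eta)$ for all $\gamma\ne\alpha,\beta,\bb$. Eliminating these coordinates from $M$ leaves the Schur complement
\[
\begin{bmatrix}F_\beta&O(\e)\\O(\e)&N_\beta+O(\e)\end{bmatrix},
\]
in which $F_\beta^{-1}$ is the diagonal block of $(M^\beta)^{-1}$ that belongs to $V_\alpha$. Therefore $G_\alpha^{-1}=F_\beta+O(\e^2d_\beta^{-m_\beta})$. By admissibility,
\[
G_\alpha=F_\beta^{-1}\Theta,\qquad\Theta=I+O(\eta)\quad\text{on }\Gamma_\beta,
\]
and $F_\beta^{-1}$ is holomorphic inside $\Gamma_\beta$.

Let $\Gamma$ be the union of those $\Gamma_\beta$ inside $\Gamma_\alpha$ that lie in the upper half-plane, each with normalized arc length. For $\varphi\in L^2(\Gamma)$, let $\Pi\varphi$ be the sum of the principal parts of its Laurent series on these circles. The doubled discs are disjoint, so $\Pi$ has norm $O(1)$ on $L^2(\Gamma)$, and $\Pi\varphi=O(\|\varphi\|_{L^2})$ pointwise outside the doubled discs. Hence the equation
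\[
W=I-\Pi\bigl((\Theta-I)W\bigr)
\]
has a unique solution. It is holomorphic outside the discs, and $W=I+O(\eta)$ on $\Gamma_\alpha$. The equation says that $\Theta W$ extends holomorphically into each disc. Thus $W$ continues across $\Gamma$, and $G_\alpha W$ extends into each disc. Since $W^\#$ is holomorphic in the upper half-plane, $W^\#G_\alpha W$ extends into these discs too. This function is invariant under $\#$, so it also extends into the conjugate discs.

Apply Lemma \ref{wh} to $\Psi_\alpha W$ on $\Gamma_\alpha$ to get $\Psi_\alpha WU=\Omega_\alpha$, and put $U_\alpha:=WU$. The inner circles contribute nothing to the left-hand side of \eqref{mom}, so \eqref{mom} follows from \eqref{sym}. All $K_\gamma$ are $O(\eta)$. By Lemma \ref{gram}, the matrix \eqref{S} transforms $A+X$ into a split perturbation of $A$ of norm $O(\eta)$.

It remains to check that this matrix is analytic in $X$, although the radii $d_\beta$ depend on $X$. On the annulus between two admissible circles for $\beta$, the functions $M^{-1}$, $\Psi_\beta$, and $\Theta$ are holomorphic. So the function $U_\beta$ for the larger radius also serves for the smaller one, and the function $W$ for the smaller radius also serves for the larger one. By uniqueness and Cauchy's theorem, \eqref{S} does not depend on the choice of admissible radii. Near each $X$ these radii can be kept fixed. Hence \eqref{S} is real-analytic on the whole ball $\|X\|<\e$. It equals $I$ at $X=0$, where $\Theta$ and all $\Psi_\gamma$ equal $I$.

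Lemma \ref{split} completes the reduction. Thus $\rho(A)\ge c\sigma$, and Theorem \ref{main} is proved.\qed

\end{document}
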